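\documentclass[12pt,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\del}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Black holes in Einstein-Gauss-Bonnet gravity: exact temperature of dynamical horizons and its obstruction by Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a dynamical black hole horizon has an exact temperature, in any dimension $n\geq4$, without assuming symmetry or slow evolution. For observers hovering close to a horizon generator during a finite time, the redshifted two-point function of every Hadamard state converges to an explicit Jacobi determinant. Observers for whom this limit obeys the Kubo-Martin-Schwinger condition exist if and only if the radiative components of the Weyl tensor vanish along the generator. A flux of matter, however strong, is no obstruction. For the symmetric black holes of Einstein-Gauss-Bonnet gravity, on both branches, we construct an extension of the Kodama flow which is exactly thermal at $\kappa_{TH}/2\pi$, where $\kappa_{TH}$ is the surface gravity of the trapping horizon. We also find the exact departure from equilibrium for observers at fixed distance from the horizon, and apply the results to the $4$-dimensional Gauss-Bonnet black hole with time dependent mass.
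\end{abstract}

\maketitle

\section{Introduction}

Einstein-Gauss-Bonnet (EGB) gravity is the simplest higher curvature extension of general relativity (GR) with second order field equations \cite{Lovelock}, and its black holes \cite{Boulware} are a standard testing ground for horizon thermodynamics. The temperature of a stationary black hole is well understood. It is fixed by the surface gravity of the Killing horizon, and it can be read off from the short distance behaviour common to all physical states of a quantum field \cite{KayWald,MP}. A black hole which is absorbing matter or radiation has no Killing vector, and it is not obvious that it has a temperature at all.

In spherical symmetry the Kodama vector \cite{Kodama} supplies a time direction and assigns a surface gravity $\kappa_{TH}$ to a trapping horizon \cite{Hayward}. This framework was carried over to EGB gravity in \cite{Nozawa}. Tunneling arguments lead to the temperature $\kappa_{TH}/2\pi$ \cite{Tunnel}. Chatterjee \cite{Chatterjee} obtained the same value for the GR branch of EGB gravity from modes of the Kodama vector, assuming that $\kappa_{TH}$ varies slowly, and left open how to treat less symmetric spacetimes. The strongest field theoretic result known to us is that of Kurpicz, Pinamonti and Verch \cite{KPV}, which also underlies the recent work \cite{NC}. For four dimensional spherical spacetimes they proved that every Hadamard state has a universal scaling limit on the ingoing null hypersurface through a marginal sphere, and that this limit is thermal for the action of the Kodama flow on that hypersurface. Their temperature belongs to one sphere and does not describe an observer who follows the horizon as it evolves. Kodama-like vectors for some axisymmetric metrics are given in \cite{Dorau}.

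Less is known for detectors on timelike worldlines. Detectors on Kodama orbits gave a clear thermal answer only in stationary cases \cite{Acquaviva}. Tidal corrections to the Unruh effect have been summed when derivatives of the curvature are neglected \cite{Hari}, and non-uniform acceleration has been studied in flat spacetime \cite{Kothawala,Matsuda}. An evolving horizon with a conformal Killing vector has a natural constant temperature \cite{JK,Nielsen}, but such horizons are exceptional.

In the first part of this work we drop both symmetry and slow evolution. We compute the two-point function seen by any smooth family of observers approaching a horizon generator, over a time interval of arbitrary finite length. We then find a necessary and sufficient condition for it to be thermal. Thermal observers exist precisely when the Weyl components $C_{i\ell j\ell}$ vanish along the generator ($\Psi_0=0$ in four dimensions). The limit we take is a form of the Penrose limit \cite{Penrose}. The role of that limit and of the van Vleck determinant in propagation near a null geodesic is known \cite{Hollowood,Harte}, and quantum fields and detectors in exact plane waves were studied in \cite{Gibbons,Chen}. What we add is the convergence theorem for detectors in arbitrary Hadamard states and the criterion for thermality.

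In the second part we return to the symmetric black holes of EGB gravity, where the criterion is always met. We show that $\kappa_{TH}/2\pi$ is an exact equilibrium temperature for an explicit timelike flow that extends the Kodama vector, however fast the black hole evolves. We also compute what simpler observers see, and in four dimensions we bound the error of the slow variation approximation.

The paper is arranged as follows. Section II recalls the facts we need about EGB gravity. Section III treats a general horizon. Sections IV and V deal with the dynamical EGB black hole and its $4$-dimensional counterpart, and Section VI discusses the scope of the results. We set $c=\hbar=k_B=1$ and write $d=n-2\geq2$.

\section{Einstein-Gauss-Bonnet gravity}

The gravitational Lagrangian is $(R-2\Lambda+\alpha L_{GB})/16\pi G_n$, with $L_{GB}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. By a symmetric spacetime we mean a warped product
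\begin{equation}\label{warp}
ds^2=g_{AB}\,dy^Ady^B+r^2(y)\,d\Sigma_k^2 ,
\end{equation}
where $g_{AB}$ is two dimensional, with connection $D_A$, and $d\Sigma_k^2$ is a $d$-dimensional metric of constant curvature $k=0,\pm1$. Put
\begin{equation}
F=D^Ar\,D_Ar,\qquad \Psi=\frac{k-F}{r^2},\qquad \tilde\alpha=(n-3)(n-4)\alpha .
\end{equation}
The generalized Misner-Sharp mass is quadratic in $\Psi$, so the solutions fall into two branches \cite{Nozawa}. The GR branch has $1+2\tilde\alpha\Psi>0$ and the non-GR branch has $1+2\tilde\alpha\Psi<0$. For a radial null vector $\xi$ the field equations give \cite{Nozawa}
\begin{equation}\label{feq}
(1+2\tilde\alpha\Psi)\,R_{\xi\xi}=8\pi G_nT_{\xi\xi},
\end{equation}
where $R_{\xi\xi}=R_{\mu\nu}\xi^\mu\xi^\nu$ and $T_{\xi\xi}=T_{\mu\nu}\xi^\mu\xi^\nu$. The next section uses neither (\ref{warp}) nor (\ref{feq}), and so applies to any metric theory of gravity.

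\section{Dynamical horizon without symmetry}

Let $(\cM,g)$ be a smooth globally hyperbolic spacetime and $\gamma:I\to\cM$ a future directed achronal null geodesic, with $I$ an open interval. Examples are the generators of an event horizon, and the outgoing rays from a marginal surface for as long as they remain achronal. No two points of $\gamma$ are conjugate along it, and no second causal geodesic joins them, since otherwise a slightly longer piece of $\gamma$ could be deformed into a timelike curve \cite{HE}.

The parameter $t\in I$ is arbitrary, and a dot denotes $d/dt$. We write $\xi=\dot\gamma=\dot V\ell$, where $V$ is an affine parameter with $\dot V>0$ and $\ell$ is the affine tangent.

\subsection{Hovering observers and surface gravity}

A \emph{hovering family} is a family of curves $\gamma_\epsilon(t)$, smooth in $(\epsilon,t)$, such that $\gamma_0=\gamma$ and
\begin{equation}\label{hover}
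\dot\tau^2\equiv-g(\dot\gamma_\epsilon,\dot\gamma_\epsilon)=\epsilon N(t)+O(\epsilon^2),\qquad N>0 .
\end{equation}
On a compact time interval the curves with small $\epsilon>0$ are timelike, with proper time $\tau$. Let $Y=\del_\epsilon\gamma_\epsilon|_{\epsilon=0}$ and
\begin{equation}
U(t)=-g(\ell,Y).
\end{equation}
Since $\del_\epsilon\, g(\dot\gamma_\epsilon,\dot\gamma_\epsilon)|_{\epsilon=0}=2g(\xi,\nabla_\xi Y)$ and $\ell$ is parallel along $\gamma$, we have
\begin{equation}\label{N}
N=2\dot U\dot V .
\end{equation}
In particular $U$ is strictly increasing.

The main example comes from a vector field $\xi$ which is tangent to the generators of a null hypersurface $\cN$. Two surface gravities are defined on $\cN$ by
\begin{equation}
\nabla_\xi\xi=\kappa_I\,\xi,\qquad \nabla_\mu(\xi^\nu\xi_\nu)=-2\kappa_N\,\xi_\mu .
\end{equation}
They agree for a Killing vector. If $\kappa_N>0$, the orbits of $\xi$ on its timelike side form a hovering family, with $N=2\kappa_N\,g(\xi,Y)$. Comparison with (\ref{N}) gives
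\begin{equation}\label{kappas}
\ddot V=\kappa_I\dot V,\qquad \dot U=-\kappa_NU .
\end{equation}

Choose orthonormal vectors $e_1,\dots,e_d$, orthogonal to $\ell$ and parallel along $\gamma$. The tidal matrix splits into its trace and a Weyl part,
\begin{equation}
R_{\mu\nu\rho\sigma}e_i^\mu\xi^\nu e_j^\rho\xi^\sigma=\frac1dR_{\xi\xi}\,\delta_{ij}+E_{ij},\qquad
E_{ij}=C_{\mu\nu\rho\sigma}e_i^\mu\xi^\nu e_j^\rho\xi^\sigma .
\end{equation}
Whether $E$ vanishes does not depend on the parameter $t$. For $n=4$, $\tr E^2=2|\Psi_0|^2$ in a null tetrad containing $\xi$. With the Schwarzian derivative $\{f,t\}=\dddot f/\dot f-\frac32(\ddot f/\dot f)^2$, define
\begin{equation}\label{ab}
a=-2\{V,t\}-\frac4dR_{\xi\xi},\qquad b=-2\{U,t\},
\end{equation}
and the symmetric $2d\times2d$ matrix
\begin{equation}\label{Q}
Q(t)=\begin{pmatrix}\frac a4\,\mathbf 1-E&0\\0&\frac b4\,\mathbf 1\end{pmatrix}.
\end{equation}
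Let $J(t,t')$ be the matrix solution of
\begin{equation}\label{J}
\del_t^2J=Q(t)J,\qquad J(t',t')=0,\qquad \del_tJ(t',t')=\mathbf 1,
\end{equation}
and put $\cJ=\det J$. We will see that the observers measure exactly this determinant.

\subsection{Quantum field and detector}

Let $\phi$ be a real scalar field obeying $P\phi=(\Box-\mu)\phi=0$, where the smooth function $\mu$ includes any mass and curvature coupling. We take any Hadamard state, with two-point function $W(x,x')=\langle\phi(x)\phi(x')\rangle$. We use two standard properties of such states \cite{KayWald,Radzikowski}.

(H1) The wave front set of $W$ consists of points $(x,q;x',-q')$ where $x$ and $x'$ lie on a null geodesic, $q$ is cotangent to it, and $q'$ is the parallel transport of $q$.

(H2) For any $p$, near the diagonal $W$ differs by a $C^p$ function from a sufficiently long finite sum
\begin{equation}\label{H}
H=\sum_{j\geq0}A_j\,(2\sigma_+)^{j-d/2}+\sum_{j\geq0}B_j\,\sigma^j\ln(2\sigma_+),\qquad
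A_0=c_d\,\Delta^{1/2},\quad c_d=\frac{\Gamma(d/2)}{4\pi^{1+d/2}} .
\end{equation}
Here $\sigma$ is the world function and $\Delta$ the van Vleck determinant. The smooth coefficients $A_j,B_j$ solve transport equations along the geodesic from $x'$ to $x$, and $B_j=0$ for odd $d$. The symbol $2\sigma_+$ stands for $2\sigma+2i\eta[\Theta(x)-\Theta(x')]+\eta^2$ as $\eta\to0^+$, where $\Theta$ is a smooth time function with timelike gradient.

The redshifted field along a worldline is $\dot\tau^{d/2}\phi$, since $\phi$ has dimension $d/2$. Its two-point function is
\begin{equation}
w_\epsilon(t,t')=\big[\dot\tau(t)\dot\tau(t')\big]^{d/2}\,W\big(\gamma_\epsilon(t),\gamma_\epsilon(t')\big),
\end{equation}
which is a well defined distribution by (H1) \cite{Fewster}. A two-level detector coupled to this field, with gap $\omega$ in the time $t$ and real switching function $\chi\in C_0^\infty(I)$, has the response
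\begin{equation}\label{resp}
\cF_\epsilon(\omega)=\int dt\,dt'\,\chi(t)\chi(t')\,e^{-i\omega s}\,w_\epsilon(t,t'),\qquad s=t-t' .
\end{equation}
For $n=4$ this is the usual proper time coupling, with the blueshifted proper gap $\omega/\dot\tau$.

\subsection{Hadamard form along the generator}

Property (H2) concerns nearby points, whereas a temperature measurement lasts a finite time. We therefore first extend (H2) along the generator.

Fix a compact interval $I_0\subset I$. The map $(x',\zeta)\mapsto(\exp_{x'}\zeta,x')$ is injective on the compact set of vectors $\zeta=[V(t)-V(t')]\ell(t')$, $t,t'\in I_0$. It is a local diffeomorphism there, because there are no conjugate points. Hence it maps some neighbourhood of this set, which we may take star-shaped in each tangent space, diffeomorphically onto a neighbourhood $\cO$ of $\gamma(I_0)\times\gamma(I_0)$. The corresponding geodesics define smooth functions $\sigma,\Delta,A_j,B_j$ on $\cO$, so $H$ is defined on all of $\cO$.

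Fix an integer $p>n$ and put $Z=W-H$. By (H2), for a long enough sum $Z$ is $C^{p+2}$ near the diagonal. Away from the diagonal the transport equations reduce $P_xH$, up to smooth terms, to a smooth multiple of a high power of $\sigma_+$, possibly times $\ln\sigma_+$. Since $P_xW=0$, we can therefore arrange that $P_xZ\in C^p(\cO)$.

Take distinct points $x,x'\in\gamma(I_0)$. The only null geodesic joining them is $\gamma$. By (H1) and (\ref{H}), every singular covector of $Z$ over $(x,x')$ is thus a multiple of $(\ell_\mu(x),-\ell_\mu(x'))$. The bicharacteristic of $P_x$ through such a covector moves $x$ along $\gamma$ and leaves $x'$ fixed. It stays over $\cO$ until it reaches $(x',x')$, where $Z$ belongs to the Sobolev space $H^p_{loc}$.

We now use the propagation of singularities theorem (\cite{Hormander}, Theorem 26.1.4). For a second order operator with real principal symbol it says that, if $P_xZ$ is microlocally in $H^{p-1}$ along a bicharacteristic segment and $Z$ is microlocally in $H^p$ at one of its points, then $Z$ is microlocally in $H^p$ on the whole segment. So $Z$ is in $H^p_{loc}$ near $(x,x')$. As $p>n=\frac12\dim(\cM\times\cM)$, it is continuous there. We conclude that
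\begin{equation}\label{ext}
W=H+Z,\qquad Z\ \text{continuous and bounded near }\gamma(I_0)\times\gamma(I_0).
\end{equation}

\subsection{Limit of the two-point function}

The function $\sigma(\gamma_\epsilon(t),\gamma_\epsilon(t'))$ is smooth in $(\epsilon,t,t')$. It vanishes identically at $\epsilon=0$, and to second order at $s=0$. By Taylor's theorem,
\begin{equation}
2\sigma\big(\gamma_\epsilon(t),\gamma_\epsilon(t')\big)=-\epsilon\,s^2\rho_\epsilon(t,t')
\end{equation}
with $\rho$ smooth in all three variables, and $\dot\tau^2=\epsilon\rho_\epsilon(t,t)$. Write $\delta V=V(t)-V(t')$ and $\delta U=U(t)-U(t')$. On $\gamma$ the gradients of $\sigma$ at the two ends are $\delta V\,\ell(t)$ and $-\delta V\,\ell(t')$. Hence $\del_\epsilon\sigma|_{\epsilon=0}=-\delta U\,\delta V$, and
\begin{equation}\label{rho}
\rho_0=\frac{2\,\delta U\,\delta V}{s^2}>0 .
\end{equation}

To restrict (\ref{H}) to the worldline, let $\vartheta=[\Theta(\gamma_\epsilon(t))-\Theta(\gamma_\epsilon(t'))]/s$, which is smooth and positive. For small $\epsilon>0$ the regulated interval factorizes as $(\eta+is\lambda_+)(\eta+is\lambda_-)$, with smooth $\lambda_\pm=\vartheta\pm\sqrt{\vartheta^2-\epsilon\rho_\epsilon}>0$. Therefore
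\begin{equation}
(2\sigma_+)^\nu=(\epsilon\rho_\epsilon)^\nu\,[i(s-i0)]^{2\nu},\qquad
\ln(2\sigma_+)=\ln(\epsilon\rho_\epsilon)+2\ln[i(s-i0)] .
\end{equation}

Now multiply (\ref{ext}) by $[\dot\tau(t)\dot\tau(t')]^{d/2}$, which is $\epsilon^{d/2}$ times a smooth function. The terms $A_j$ with $j\geq1$ are $O(\epsilon)$ as distributions, the terms $B_j$ are $O(\epsilon^{d/2}|\ln\epsilon|)$, and $Z$ contributes $O(\epsilon^{d/2})$. In the remaining term the fixed distribution $c_d[i(s-i0)]^{-d}$ is multiplied by a function which is smooth in $(\epsilon,t,t')$. By (\ref{rho}) its value at $\epsilon=0$ is
\begin{equation}\label{amp}
\Delta^{1/2}\left[\frac{s^2\sqrt{\dot U(t)\dot U(t')\dot V(t)\dot V(t')}}{\delta U\,\delta V}\right]^{d/2}.
\end{equation}

Along a null geodesic $\Delta=(\delta V)^d/\det\cA$. Here $\cA$ is the $d\times d$ solution of the Jacobi equation
\begin{equation}
\frac{d^2\cA}{dV^2}=-\frac{1}{\dot V^2}\Big(\frac1dR_{\xi\xi}\mathbf 1+E\Big)\cA
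\end{equation}
with $\cA=0$ and $d\cA/dV=\mathbf 1$ at $t'$. In general, if $d^2y/dV^2=-Ly$, then $z=y/\sqrt{\dot V}$ obeys $\ddot z=-(\dot V^2L+\frac12\{V,t\})z$. It follows that $\cA/\sqrt{\dot V(t)\dot V(t')}$ is the upper block of $J$. The same rule, with $U$ in place of $V$ and $L=0$, shows that the lower block is $\delta U/\sqrt{\dot U(t)\dot U(t')}$ times the identity. So (\ref{amp}) equals $(\cJ/s^{2d})^{-1/2}$, where $\cJ/s^{2d}$ is smooth and positive. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every hovering family and every Hadamard state, $w_\epsilon$ converges as a distribution on $I\times I$ to}
\begin{equation}\label{w}
w(t,t')=\frac{c_d}{[i(s-i0)]^d}\left(\frac{\cJ(t,t')}{s^{2d}}\right)^{-1/2}.
\end{equation}
\emph{On each test function the error is $O(\epsilon|\ln\epsilon|)$. The limit is independent of the state, the mass and the curvature coupling.}\medskip

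In particular the response (\ref{resp}) has a limit $\cF(\omega)$, obtained by replacing $w_\epsilon$ with $w$.

\subsection{Condition for thermal equilibrium}

We call $w$ \emph{thermal} at temperature $1/\beta=\kappa/2\pi>0$ if $w(t,t')=\cG(s-i0)$ on $I\times I$, where $\cG$ is holomorphic in the strip $-\beta<\operatorname{Im}z<0$, extends continuously to the real axis except at $z=0$, and satisfies
\begin{equation}\label{KMS}
\cG(-i\beta-z)=\cG(z).
\end{equation}
This is the Kubo-Martin-Schwinger (KMS) condition for a correlation function which, like $w$, is singular only at coincident times. We assume nothing else about the shape of the spectrum.

If $Q=\frac14\kappa^2\mathbf 1$, then $J=\frac2\kappa\sinh(\kappa s/2)\,\mathbf 1$ and $w$ is thermal, with
\begin{equation}\label{G}
\cG_\kappa(z)=c_d\left[\frac{2i}{\kappa}\sinh\frac{\kappa z}{2}\right]^{-d}.
\end{equation}
This is the kernel of the Unruh effect \cite{Takagi}. Shifting the contour to $\operatorname{Im}z=-\beta/2$ gives its spectrum,
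\begin{equation}\label{spec}
\int ds\,e^{-i\omega s}\cG_\kappa(s-i0)=\frac{c_d\,\kappa^{d-1}}{\Gamma(d)}\,e^{-\pi\omega/\kappa}\left|\Gamma\Big(\frac d2+\frac{i\omega}{\kappa}\Big)\right|^2 .
\end{equation}
Excitation and de-excitation are in the ratio $e^{-2\pi\omega/\kappa}$ at every frequency, and for $n=4$ the spectrum is $\omega/[2\pi(e^{2\pi\omega/\kappa}-1)]$.

We now prove the converse in two steps. Suppose that $w$ is thermal.

\emph{Step 1: the KMS condition fixes the kernel.} By stationarity $\cJ(t,t')=f(t-t')$ for a smooth function $f$. Since $J$ solves a linear equation in $t$, its determinant is a finite sum of products of a smooth function of $t$ and a smooth function of $t'$. So for fixed $t'$ the functions $t\mapsto f^{(m)}(t-t')$, $m\geq0$, span a finite dimensional space. Hence $f$ obeys a linear differential equation with constant coefficients, and near $0$ it coincides with an exponential polynomial $\hat f$. This is an entire function of order at most one, with $\hat f(z)=z^{2d}(1+O(z))$. It is even, because the symmetry of $Q$ implies $J(t',t)=-J(t,t')^T$.

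By (\ref{w}), $\cG^2\hat f=(-1)^dc_d^2$ on a real interval. By the uniqueness of boundary values this holds throughout the strip, and by continuity it holds on the real axis away from $0$. So $\hat f$ has no zeros in these sets. Equation (\ref{KMS}) and evenness give $\hat f(z+i\beta)=\hat f(z)$. The zeros of $\hat f$ are therefore exactly the points $i\beta m$, $m\in\mathbb Z$, each of order $2d$. Hadamard's factorization theorem and evenness now yield
\begin{equation}\label{fhat}
\hat f(z)=z^{2d}\prod_{m\geq1}\Big(1+\frac{z^2}{m^2\beta^2}\Big)^{2d}=\Big(\frac2\kappa\sinh\frac{\kappa z}2\Big)^{2d}.
\end{equation}

\emph{Step 2: the kernel fixes the geometry.} For any $Q$, equation (\ref{J}) gives
\begin{equation}
J=s\mathbf 1+\frac{s^3}{6}Q+\frac{s^4}{12}\dot Q+\frac{s^5}{120}(3\ddot Q+Q^2)+O(s^6),
\end{equation}
with coefficients evaluated at $t'$. Taking $\tr\ln(J/s)$ and re-expanding about the midpoint $(t+t')/2$, we find
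\begin{equation}\label{series}
\ln\frac{\cJ}{s^{2d}}=\frac{s^2}{6}\tr Q+s^4\Big(\frac{\tr\ddot Q}{240}-\frac{\tr Q^2}{180}\Big)+O(s^5).
\end{equation}
Thus $w$ determines both $\tr Q$ and $\tr Q^2$ as functions of time. In the thermal case (\ref{fhat}) gives $\tr Q=2d\,(\kappa^2/4)$ and then $\tr Q^2=2d\,(\kappa^2/4)^2$. Hence $\tr(Q-\frac14\kappa^2\mathbf 1)^2=0$. As $Q$ is real and symmetric, $Q=\frac14\kappa^2\mathbf 1$. Since $E$ is traceless, this means $E=0$ and $a=b=\kappa^2$.

It remains to see that the conditions on $a$ and $b$ can always be met. Suppose $E=0$ on a subinterval of $I$ with compact closure. The equation $d^2y/dV^2=-\frac1dR_{\ell\ell}\,y$ is then the Jacobi equation there. It has no conjugate points on the closed subinterval, so it has a positive solution $y$. Put $X=\int dV/y^2$, with the constant chosen so that $X>0$. Then $\{X,V\}=\frac2dR_{\ell\ell}$, and the chain rule for the Schwarzian gives, for any parameter $t$,
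\begin{equation}\label{aX}
a=-2\{X,t\}.
\end{equation}
Choose the parameter $t=\kappa^{-1}\ln X$, a vector $Y$ along $\gamma$ with $g(\ell,Y)=e^{-\kappa t}$, and $\gamma_\epsilon=\exp(\epsilon Y)$. By (\ref{N}) this is a hovering family, and it has $a=b=\kappa^2$.

\medskip\noindent\textbf{Result 2.} \emph{A hovering family is thermal at temperature $\kappa/2\pi$ if and only if}
\begin{equation}\label{crit}
E=0\qquad\text{and}\qquad a=b=\kappa^2\qquad\text{on }I .
\end{equation}
\emph{A segment of $\gamma$ whose closure is compact in $I$ admits a thermal hovering family if and only if $E$ vanishes on it. There is no condition on the Ricci tensor.}\medskip

For the Killing flow on a non-degenerate Killing horizon, such as that of Kerr, the tidal matrix vanishes and $\kappa_I=\kappa_N=\kappa$. Then (\ref{crit}) holds and we recover the Hawking temperature.

Out of equilibrium, (\ref{series}) gives two quantities that the observers can read from their correlations:
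\begin{equation}\label{Tinst}
(2\pi T_{\rm inst})^2\equiv\frac2d\tr Q=\frac{a+b}{2},\qquad
\mathcal D\equiv\tr Q^2-\frac{(\tr Q)^2}{2d}=\tr E^2+\frac d{32}(a-b)^2 .
\end{equation}
When $a+b>0$, $T_{\rm inst}$ is the temperature whose kernel (\ref{G}) agrees with $w$ to relative order $s^2$. The defect $\mathcal D$ vanishes for thermal kernels, and the inequality $\mathcal D\geq\tr E^2$ makes the obstruction quantitative.

\subsection{Event horizons}

The criterion becomes a statement about shear when the black hole settles down. Let $\gamma$ be a future complete generator of an event horizon which is smooth along it for $V\geq V_0$. Assume that $R_{\ell\ell}\geq0$ and that the area element stays bounded.

If $E=0$ for $V\geq V_0$, diagonalize the null second fundamental form at $V_0$. The transverse separations $y_i$ of neighbouring generators, normalized to $1$ at $V_0$, then all solve $d^2y_i/dV^2=-\frac1dR_{\ell\ell}\,y_i$. They are positive and concave on a half line, hence nondecreasing. Their product is bounded, so each is bounded and $dy_i/dV\to0$. Their Wronskians are constant and tend to zero, so all the $y_i$ are equal and the shear vanishes. Conversely, if the shear vanishes the Jacobi matrix of the horizon is a multiple of the identity, and $E=0$.

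Under these assumptions, \emph{every bounded segment of $V>V_0$ admits thermal observers if and only if the generator is shear free there}. In vacuum GR the $y_i$ are then linear and bounded, hence constant. So a vacuum event horizon that is still gaining area along such a generator cannot be thermal along it for any hovering family.

\section{Dynamical EGB black hole}

We now take a symmetric spacetime (\ref{warp}) on either branch, and work in a globally hyperbolic region covered by double null coordinates. Let $\cN$ be an outgoing radial null hypersurface on which the ingoing expansion $\theta_-$ is negative. It is a level set of the retarded null coordinate, which increases strictly along timelike curves, so its generators are achronal.

\subsection{Kodama vector and surface gravity}

Near $\cN$ the metric and the Kodama vector can be written as
\begin{equation}
ds^2=-e^{2\psi}F\,dv^2+2e^\psi dv\,dr+r^2d\Sigma_k^2,\qquad K=e^{-\psi}\del_v .
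\end{equation}
Let $\cN$ be $r=r_N(v)$, and fix the coordinate $v$ by requiring $\psi=0$ on $\cN$. From now on a prime denotes $d/dv$ along $\cN$, so that $r_N'=F/2$. Define
\begin{equation}
\varkappa(v)=\tfrac12D^2r\big|_{\cN}=\tfrac12e^{-\psi}\del_r(e^\psi F)\big|_{\cN}.
\end{equation}
On a marginal surface, where $F=0$, this is $\kappa_{TH}$. The radial geodesic equation gives $V''=\varkappa V'$, and we normalize
\begin{equation}\label{V}
V'=\exp\int_0^v\varkappa\,dv .
\end{equation}
The generators of $\cN$ separate isotropically, in proportion to $r_N$. Hence $E=0$, and we may take $y=r_N$ in (\ref{aX}). For curves $r=r_N(v)+\epsilon\,u(t)$ we have $g(\ell,\del_r)=1/V'$, and so
\begin{equation}\label{U}
U=-u/V' .
\end{equation}

The Kodama vector itself is not suitable when matter crosses the horizon. On a marginal surface the Raychaudhuri equation gives $K\theta_+=-R_{KK}$, with $\theta_+$ the expansion along $K$. When this flux is nonzero the orbits of $K$ cross the trapping horizon. The functions $|\theta_+|^{-i\omega/\kappa_{TH}}$ used in \cite{Chatterjee} are then not eigenfunctions of $K$, because $K\theta_+/\theta_+$ has a pole. We shall therefore keep $K$ at the initial instant and continue it by a flow that follows $\cN$.

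\subsection{Horizon temperature}

Let $\cS$ be a marginal surface of a future outer trapping horizon, so that $\theta_-<0$ and $\kappa_{TH}>0$ on $\cS$. Let $\cN$ be the outgoing null hypersurface through $\cS$, with $v=t=V=0$ on $\cS$. Then $r_N'(0)=0$, and in this subsection $\kappa_{TH}=\varkappa(0)$ is a number. We call a radial vector field $\xi$, tangent to the generators of $\cN$, a \emph{Kodama extension} if
\begin{enumerate}
\item[(i)] $\xi=K$ on the ingoing null hypersurface $v=0$;
\item[(ii)] $\kappa_N$ is constant along $\cN$;
\item[(iii)] $\kappa_I=\kappa_N$ on $\cS$.
\end{enumerate}
When $K$ is a Killing vector it has all three properties. Define
\begin{equation}\label{X}
X(v)=\frac1{\kappa_{TH}}+\int_0^v\frac{r_N(0)^2}{r_N^2}\,V'\,dv ,
\end{equation}
and restrict attention to the part of $\cN$ where $X>0$. This includes the whole part to the future of $\cS$.

Since $K^\mu K_\mu=-F$, condition (i) gives $\kappa_N=\kappa_{TH}$ on $\cS$. By (ii) and (\ref{kappas}), $U\propto e^{-\kappa_{TH}t}$ and $b=\kappa_{TH}^2$. By Result 2 and (\ref{aX}), the flow is thermal if and only if $\{X,t\}=-\frac12\kappa_{TH}^2$. Conditions (i) and (iii), together with $r_N'(0)=0$, supply the initial values $X=1/\kappa_{TH}$, $\dot X=1$, $\ddot X=\kappa_{TH}$. This third order equation then has the unique solution
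\begin{equation}\label{clock}
\kappa_{TH}X=e^{\kappa_{TH}t}.
\end{equation}

To exhibit a flow with this clock, use the coordinates $v$ and $z=r-r_N(v)$, and set
\begin{equation}\label{xi}
\xi=h(v)\,e^{-\psi(0,\,r_N(0)+z)}\,\del_v\big|_z+\big[h(v)\varkappa(v)-\kappa_{TH}\big]\,z\,\del_z,\qquad
h=\frac{\kappa_{TH}X}{X'} .
\end{equation}
At $v=0$ we have $h=1$, $\varkappa=\kappa_{TH}$ and $\del_v|_z=\del_v|_r$, which proves (i). On $\cN$ the equation $\dot v=h$ gives (\ref{clock}). Nearby orbits have $z=\epsilon u+O(\epsilon^2)$ with $\dot u=(h\varkappa-\kappa_{TH})u$, so $u=V'e^{-\kappa_{TH}t}$. By (\ref{U}), $U=-e^{-\kappa_{TH}t}$, which proves (ii). Finally $\kappa_I=\ddot X/\dot X+2\dot r_N/r_N$ equals $\kappa_{TH}$ on $\cS$, which proves (iii).

\medskip\noindent\textbf{Result 3.} \emph{Every marginal surface of a future outer trapping horizon in a spacetime (\ref{warp}) has a thermal Kodama extension, namely (\ref{xi}). All thermal Kodama extensions have the clock (\ref{clock}) on $\cN$, the kernel (\ref{G}) with $\kappa=\kappa_{TH}$, and the temperature}
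\begin{equation}
T=\frac{\kappa_{TH}}{2\pi}.
\end{equation}
\emph{This holds in every Hadamard state, on both branches of EGB gravity, and for any rate of evolution.}\medskip

The function $X$ is an affine parameter of the metric $g/r^2$. A conformal rescaling is also used in \cite{KPV}, and $\kappa_N$ is the conformally invariant surface gravity of \cite{JK}. Result 3 shows that no conformal Killing vector is needed for it to be an exact temperature.

\subsection{Observers at fixed distance from the horizon}

Now let $\cN$ be any of our null hypersurfaces with $\varkappa>0$, for instance an event horizon. The simplest observers stay at $r=r_N(v)+\epsilon$ and use $t=v$. For them $U=-1/V'$, and (\ref{ab}), (\ref{V}) and (\ref{feq}) give
\begin{equation}\label{abfixed}
a=\varkappa^2-2\varkappa'-\frac{32\pi G_nT_{\xi\xi}}{(n-2)(1+2\tilde\alpha\Psi)},\qquad
b=\varkappa^2-\frac{2\varkappa''}{\varkappa}+\frac{3\varkappa'^2}{\varkappa^2},
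\end{equation}
away from branch points. Together with (\ref{w}), these two functions determine their response exactly. Their instantaneous temperature is
\begin{equation}\label{Tfixed}
(2\pi T_{\rm inst})^2=\varkappa^2-\varkappa'-\frac{\varkappa''}{\varkappa}+\frac{3\varkappa'^2}{2\varkappa^2}
-\frac{16\pi G_nT_{\xi\xi}}{(n-2)(1+2\tilde\alpha\Psi)} .
\end{equation}
No derivative expansion has been made. The last term is not controlled by the variation of the surface gravity. For a positive flux it is negative on the GR branch and positive on the non-GR branch.

\section{The dynamical 4D-EGB black hole}

The $4$-dimensional EGB black hole of \cite{Glavan} has a version with time dependent mass \cite{Ghosh}. With $G=1$ it has $k=1$, $\psi=0$ and
\begin{equation}\label{4D}
F=1+\frac{r^2}{2\alpha}\left(1-\sqrt{1+\frac{8\alpha M(v)}{r^3}}\right),\qquad\text{so that}\qquad
\Psi+\alpha\Psi^2=\frac{2M(v)}{r^3}.
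\end{equation}
We use only this metric, so the disputed status of the limit $n\to4$ does not affect what follows.

\subsection{Temperature and entropy}

Differentiating (\ref{4D}), and using $R_{\xi\xi}=-\del_vF/r$ for $\xi=\del_v+\frac12F\del_r$, we get
\begin{equation}\label{4Dk}
\varkappa=\frac{r\Psi(1-\alpha\Psi)}{2(1+2\alpha\Psi)},\qquad
\del_v\Psi=\frac{2M'}{r^3(1+2\alpha\Psi)},\qquad
R_{\xi\xi}=\frac{2M'}{r^2(1+2\alpha\Psi)} .
\end{equation}
For $M>\sqrt\alpha$ the outer marginal sphere is at $r_+=M+\sqrt{M^2-\alpha}$, where $\Psi=1/r_+^2$. By Result 3 it has the exact KMS temperature
\begin{equation}
T=\frac{r_+^2-\alpha}{4\pi r_+(r_+^2+2\alpha)}
\end{equation}
for an arbitrary smooth $M(v)$. Since $M=(r_+^2+\alpha)/2r_+$, the relation $dM=T\,dS$ holds along the trapping horizon with $S=A/4+2\pi\alpha\ln(A/A_0)$, where $A=4\pi r_+^2$ and $A_0$ is a constant. These are the expressions known for the static solution (see \cite{Chatterjee}), and $T$ now has a quantum meaning far from stationarity.

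The change of clock in (\ref{clock}) cannot be omitted. For the observers at fixed distance, $a=\varkappa^2-2\varkappa'-2R_{\xi\xi}$, and at the marginal sphere (\ref{4Dk}) gives
\begin{equation}
a=\kappa_{TH}^2-6M'\,\frac{r_+^4+2\alpha r_+^2+2\alpha^2}{(r_+^2+2\alpha)^3}.
\end{equation}
By Result 2 they are not in equilibrium at $\kappa_{TH}/2\pi$ whenever $M'\neq0$.

As a check, take the Vaidya limit $\alpha\to0$ with $M=\nu v$ and $0<\nu<1/16$. The homothety $\xi=v\del_v+r\del_r$ has a horizon at $r=\lambda v$, where $\lambda=(1-\sqrt{1-16\nu})/4$. With $C=\nu/\lambda^2>1$ and $v=e^t$ we find $V\propto e^{(C+1)t}$, $U\propto e^{-(C-1)t}$ and $R_{\xi\xi}=2C$. Hence $a=(C+1)^2-4C$ and $b=(C-1)^2$ coincide, and $T=\kappa_N/2\pi$. This is the temperature expected for a conformal Killing horizon \cite{JK,Nielsen}.

\subsection{Error of the slow variation approximation}

Consider any hovering family in any $4$-dimensional spacetime. Suppose that all eigenvalues of $4Q(t)$ lie in $[\kappa_-^2,\kappa_+^2]$ for $t\in I$, with $\kappa_->0$. In the symmetric case these eigenvalues are just $a$ and $b$.

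For $s>0$ the symmetric matrix $\Xi=(\del_tJ)J^{-1}$ obeys $\dot\Xi+\Xi^2=Q$, with $\Xi=s^{-1}\mathbf 1+O(s)$. Solutions of this Riccati equation are monotone in $Q$ \cite{Eschenburg}, so $\Xi$ lies between $\frac12\kappa_\mp\coth(\kappa_\mp s/2)\,\mathbf 1$. Integrating $\del_t\ln\cJ=\tr\Xi$ and using the symmetry of $\cJ$, we obtain for all $s\neq0$
\begin{equation}
k_{\kappa_+}(s)\leq\cJ^{-1/2}\leq k_{\kappa_-}(s),\qquad k_\kappa(s)=\frac{\kappa^2}{4\sinh^2(\kappa s/2)} .
\end{equation}
Let $\kappa\in[\kappa_-,\kappa_+]$. By (\ref{series}) the singularities of $w$ and $\cG_\kappa$ cancel, so their difference is an ordinary function, bounded in modulus by $(k_{\kappa_-}-k_{\kappa_+})/4\pi^2$. From $\int_0^\infty(k_\kappa-s^{-2})\,ds=-\kappa/2$, the integral of this bound over the real line is $(\kappa_+-\kappa_-)/4\pi^2$. Young's inequality gives the last result.

\medskip\noindent\textbf{Result 4.} \emph{Let $n=4$, and let $\cF_\kappa$ be the response computed from the thermal kernel (\ref{G}). Under the above bound on $Q$,}
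\begin{equation}
|\cF(\omega)-\cF_\kappa(\omega)|\leq\frac{\kappa_+-\kappa_-}{4\pi^2}\int\chi^2\,dt
\end{equation}
\emph{for every gap and every switching function, however long its duration.}

\section{Discussions}

We have obtained the two-point function measured next to an arbitrary dynamical horizon, and a criterion for it to be thermal. Matter and gravitational radiation play different roles. Ricci focusing is isotropic and can be absorbed into the observers' clock. Weyl focusing is anisotropic, and no choice of clock or hovering trajectory removes it. For symmetric EGB black holes this turns the approximate temperature of \cite{Chatterjee} into an exact one on both branches. It also gives the temperature of \cite{KPV} a realization on timelike worldlines, over finite times and in every dimension $n\geq4$. For spacetimes without symmetry, Result 2 answers the question left open in \cite{Chatterjee}: an exact temperature in this sense exists on shear free horizons, and is impossible wherever $E\neq0$.

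The numerical value of a temperature always depends on the normalization of time. Rescaling $t$ rescales $\kappa$, and in Result 3 the normalization is supplied by the Kodama vector on one ingoing null hypersurface. Each marginal surface has its own thermal flow, so no single equilibrium is claimed for the whole trapping horizon. The existence of thermal observers and the obstruction $E\neq0$ involve no such choice. The thermal observers must in general let their proper gap follow the redshift factor. Detectors with a fixed proper gap correspond to constant $N$, and Results 1 and 2 apply to them as a special case.

The limit $\epsilon\to0$ is taken on a fixed segment of the generator, so our statements concern detectors near the horizon and not the flux at infinity. We have treated a test scalar field. Gravitons in EGB gravity need not propagate along the null cones of $g$ and would require a separate analysis. The definition (\ref{hover}) excludes flows with $N=0$, such as the Killing flow of an extremal horizon, and observers who swing sideways by distances of order $\sqrt\epsilon$. We do not know whether such sideways motion can restore thermality when $E\neq0$.

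\end{document}
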